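# Cyclicity for positive operators: a sharp resolvent bound, multiplicities, and semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobrick recently proved that every positive operator on a complex Banach lattice has cyclic peripheral spectrum. We prove a quantitative form of this theorem which also covers spectral values inside the spectral circle and is optimal up to an absolute constant. We show that algebraic multiplicities cannot decrease from a peripheral spectral value to its powers, and that the generator of every positive $C_0$-semigroup has additively cyclic boundary spectrum. None of these results needs a growth assumption. We also answer three questions of Glück on the peripheral point spectrum.

## 1. Known and new results

Throughout, $E$ is a complex Banach lattice, $\mathbb T$ is the unit circle, and $R(\mu,T)=(\mu-T)^{-1}$.

### Known results

Let $T\ge0$ and $r(T)=1$. The peripheral spectrum is *cyclic* if $\lambda\in\sigma(T)\cap\mathbb T$ implies $\lambda^n\in\sigma(T)$ for all $n\in\mathbb Z$. Lotz [L] and Krieger [K] proved this for Abel bounded operators, and Glück [G1, Theorem 7.1] for (WS)-bounded operators. Dobrick [D, Theorem 1.2] proved it for all positive operators. His theorem is qualitative and does not address multiplicities.

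Glück [G1, Section 5] also proved
$$\dim\ker(\lambda-T)\le\dim\ker(\lambda^n-T)\qquad(\lambda\in\mathbb T,\ n\in\mathbb Z)\tag{1}$$
under several sets of hypotheses, for instance for mean ergodic $T$ on a lattice with order continuous norm.

For generators of positive semigroups, additive cyclicity of the boundary spectrum is known under a growth condition on the resolvent [N, Theorem C-III.2.10]. The general case does not follow by applying Dobrick's theorem to the semigroup, because the spectral mapping theorem can fail. For eventually positive operators, cyclicity is known under power boundedness [G2, Theorem 7.1].

### New results

For $n\in\mathbb Z\setminus\{0\}$, $K\ge1$ and $M\ge0$ put
$$\eta(n,K,M)=\frac1{70\,n^2K\log\bigl(70K(1+M)\bigr)}.$$

**Theorem A (sharp quantitative cyclicity).**

(i) *Let $T\ge0$, $\lambda\in\mathbb T$, $n\neq0$ and $K\ge1$. Suppose that $\lambda^n\notin\sigma(T)$ and $\|R(\lambda^n,T)\|\le K$. Put $\eta=\eta(n,K,\|T\|)$. If $r(T)<1+\eta$, then $\lambda\notin\sigma(T)$ and*
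$$\|R(\lambda,T)\|\le2\,\|R(1+\eta,T)\|.$$

(ii) *For each $n\ge2$ there are arbitrarily large $K$ for which some nonnegative matrix $T$ has the eigenvalue $\lambda=e^{i\pi/(2n)}$ and satisfies, in the Euclidean operator norm,*
$$\|T\|\le\sqrt2,\qquad\|R(\lambda^n,T)\|\le K,\qquad r(T)\le1+\frac8{n^2K\log K}.$$

For $r(T)=1$, the conclusion $\lambda\notin\sigma(T)$ in (i) is Dobrick's theorem. Our proof of (i) is independent of his and uses neither subharmonicity nor ultrapowers. By (ii), the dependence of $\eta$ on $n$ and $K$ is optimal, including the logarithm.

For a closed operator $A$, define the *algebraic multiplicity* $m(\mu,A)$ as follows. It is $0$ if $\mu\notin\sigma(A)$, the rank of the spectral projection if $\mu$ is isolated in $\sigma(A)$, and $\infty$ otherwise. We do not distinguish infinite cardinals.

**Theorem B (multiplicities and semigroups).** *Let $n\in\mathbb Z$.*

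(i) *Let $T\in\mathcal L(E)$ and $r(T)=1$. Suppose that $T\ge0$, or merely that $T^k\ge0$ for all large $k$. Then*
$$m(\lambda,T)\le m(\lambda^n,T)\qquad(\lambda\in\mathbb T).$$
*In particular, $\sigma(T)\cap\mathbb T$ and $\sigma_{\rm ess}(T)\cap\mathbb T$ are cyclic, where $\sigma_{\rm ess}$ is the Fredholm essential spectrum.*

(ii) *Let $A$ generate a positive $C_0$-semigroup on $E$, or more generally let $A$ be resolvent positive. Suppose that its spectral bound $s=s(A)$ is not $-\infty$. Then*
$$m(s+i\beta,A)\le m(s+in\beta,A)\qquad(\beta\in\mathbb R).$$
*In particular, $s+i\beta\in\sigma(A)$ implies $s+i\beta\mathbb Z\subseteq\sigma(A)$.*

Part (i) is the unconditional counterpart of (1). Inequality (1) itself can fail for matrices. If $P=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}P&1+P\\0&P\end{smallmatrix}\right)$, then $\dim\ker(-1-T)=2$ and $\dim\ker(1-T)=1$. Nevertheless, the hypotheses for (1) can be weakened.

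**Theorem C (eigenspaces).** *Let $T\ge0$ and $\lambda\in\mathbb T$. Then $\dim\ker(\lambda-T)\le\dim\ker(\lambda^n-T)$ for all $n\in\mathbb Z$ in each of the following cases.*

(i) *The sequence $(T^k|x|)_k$ converges in norm for every $x\in\ker(\lambda-T)$. This holds for every mean ergodic $T$, on any Banach lattice.*

(ii) *$\|T\|\le1$, and $E$ is monotonically complete and has the Fatou property.*

Part (i) contains [G1, Theorems 5.2, 5.3 and 5.5] and answers the question after [G1, Proposition 5.7]. Part (ii) was known for roots of unity [G3, Corollary 3.3]. It answers [G3, Open Problem 3.4] and the question after [G1, Proposition 6.4].

We use standard Banach lattice theory [S]. In particular, for $h>0$ the principal ideal $E_h$ can be identified with a space $C(\Omega)$, with $\Omega$ compact, so that $h=1$.

## 2. Positive systems

A *positive system* on $E$ is a linear map $\Phi:C(\mathbb T)\to\mathcal L(E)$ such that $\Phi(f)\ge0$ whenever $f\ge0$. We write $\Phi_k=\Phi(z^k)$.

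For real $f$ we have $-\|f\|_\infty\Phi_0\le\Phi(f)\le\|f\|_\infty\Phi_0$. Hence $\Phi$ is bounded, and $\overline{\Phi(f)y}=\Phi(\bar f)\bar y$ for all $f$ and $y$. The same bound and Fejér's theorem show that a positive linear map defined only on trigonometric polynomials extends to a positive system.

**Lemma 2.1.** *Let $\Phi$ be a positive system.*

(a) *We have $|\Phi(f)y|\le\Phi(|f|)|y|$. In particular, $|f|\le1$ implies $\|\Phi(f)\|\le\|\Phi_0\|$ and $r(\Phi(f))\le r(\Phi_0)$. Every $\Phi_0$-invariant ideal is invariant under all $\Phi(f)$.*

(b) *Let $x,y\in E$ and let $b\in E$ be real. If $\operatorname{Re}(\omega^ny)\ge\operatorname{Re}(\omega x)-b$ for all $\omega\in\mathbb T$, then*
$$\operatorname{Re}(\omega^n\Phi_ny)\ge\operatorname{Re}(\omega\Phi_1x)-\Phi_0b\qquad(\omega\in\mathbb T).$$

*Proof.* Suppose that a finite sum $\sum_jf_j(z)y_j$, with $f_j\in C(\mathbb T)$ and $y_j\in E$, is positive for every $z\in\mathbb T$. We claim that $\sum_j\Phi(f_j)y_j\ge0$. Approximate the $f_j$ uniformly by $\sum_if_j(z_i)p_i$, where $(p_i)$ is a fine partition of unity. Then $\sum_j\Phi(f_j)y_j$ is a limit of the positive vectors $\sum_i\Phi(p_i)\sum_jf_j(z_i)y_j$, which proves the claim.

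For (a), apply the claim to $|f(z)||y|-\operatorname{Re}(\omega f(z)y)$ and take the supremum over $\omega\in\mathbb T$. For (b), apply it to $\operatorname{Re}(\omega^nz^ny)-\operatorname{Re}(\omega zx)+b$. ∎

## 3. Proof of Theorem A(i)

The main step is an a priori estimate. Its proof compares the parts of $|x|$ lying above different multiples of a supersolution $h$.

**Proposition 3.1.** *Let $\Phi$ be a positive system, $n\ne0$ and $K\ge1$. Suppose that*
$$\|y\|\le K\|y-\Phi_ny\|\qquad(y\in E).\tag{2}$$
*Put $\eta=\eta(n,K,\|\Phi_0\|)$. If $h>0$ and $x\in E_h$ satisfy*
$$\Phi_0h+|x-\Phi_1x|\le(1+\eta)h,\tag{3}$$
*then $\|x\|\le2\|h\|$.*

*Proof.* Identify $E_h$ with $C(\Omega)$ so that $h=1$. The symbol $\|\cdot\|$ still denotes the norm of $E$. By (3) and Lemma 2.1(a), each $\Phi_k$ acts on $C(\Omega)$ with norm at most $1+\eta$ for the supremum norm. Set
$$a=\frac1{n^2},\quad\kappa=1+\frac a2,\quad\delta=\frac1{8K},\quad\gamma=\frac{\delta}{\delta-\eta},\quad L=K(1+\|\Phi_0\|),$$
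and note that $\eta\le\delta/2$. Define $N(t)=\|(|x|-t)^+\|$. In Steps 1–3 we prove
$$N(\gamma t)\le\tfrac16N(t)+11L\,N(\kappa t)\qquad(t\ge1).\tag{4}$$

**Step 1: admissible functions.** Fix $t\ge1$. Let $u=x/|x|$ where $x\ne0$, and $u=1$ elsewhere. Define the continuous functions
$$\tilde x=u\min(|x|,\kappa t),\qquad p=x-\tilde x,\qquad d=|p-\Phi_1p|.$$
Then $\|p\|=N(\kappa t)$ and $K\|d\|\le L\,N(\kappa t)$.

For real $b\in C(\Omega)$, call $y\in C(\Omega)$ *$b$-admissible* if
$$\operatorname{Re}(\omega^ny)\ge\operatorname{Re}(\omega\tilde x)-b\qquad\text{for all }\omega\in\mathbb T.$$
Such a function satisfies $|y|\ge(|\tilde x|-b)^+$.

We have $\Phi_1\tilde x=\tilde x-(x-\Phi_1x)+(p-\Phi_1p)$. Therefore Lemma 2.1(b) and (3) give, for constants $s\ge1$,
$$y\text{ is }s\text{-admissible}\ \Longrightarrow\ \Phi_ny\text{ is }\bigl((1+\eta)s+d\bigr)\text{-admissible}.\tag{5}$$

Since $1-\cos n\theta\le n^2(1-\cos\theta)$, real numbers $0\le\rho'\le a\rho$ satisfy
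$$\rho'\cos n\theta\ge\rho\cos\theta-(\rho-\rho').\tag{6}$$
Moreover, $(1-a)|\tilde x|\le(1-a)\kappa t\le t-at/2$. Hence (6) applies pointwise, with $\rho=|\tilde x|$ and $e^{i\theta}=\omega u$, to both of the continuous functions
$$y_0=u^n(|\tilde x|-t)^+,\qquad y_1=a\,u^n|\tilde x|.$$
It shows that $y_0$ is $t$-admissible and $y_1$ is $(t-at/2)$-admissible. We also have
$$|y_0|\le at/2,\qquad|y_1|\le3at/2,\qquad\|y_0\|\le N(t).$$

**Step 2: a fixed point.** Put $s=\gamma t\ge t$ and $\chi=d/(d+at/2)$. Then $0\le\chi\le1$ and $(1-\chi)d=\chi at/2$. Define
$$G(y)=(1-\delta)\Phi_ny+\delta y_0,\qquad F(y)=(1-\chi)G(y)+\chi y_1.$$
Let $\mathcal C$ be the set of $s$-admissible $y$ with $|y|\le2at$. It is closed in $C(\Omega)$ and contains $y_0$.

Let $y\in\mathcal C$. We have $(1-\delta)(1+\eta)\le1-\delta+\eta$ and $(1-\delta+\eta)s+\delta t=s$. So $G(y)$ is $(s+d)$-admissible by (5), and
$$|G(y)|\le(1-\delta/2)\,2at+\delta at/2\le2at.$$
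Since
$$(1-\chi)(s+d)+\chi(t-at/2)=(1-\chi)s+\chi t\le s,$$
it follows that $F(y)\in\mathcal C$. In the supremum norm, $F$ has Lipschitz constant at most $1-\delta/2$. Thus $F$ has a fixed point $y\in\mathcal C$.

**Step 3: its norm in $E$.** The fixed point satisfies
$$(1-\delta)(y-\Phi_ny)+\delta(y-y_0)=y-G(y)=\chi\,(y_1-G(y)).$$
The right side has modulus at most $\frac72\chi at\le7d$. By (2),
$$(1-\delta-\delta K)\|y\|\le\delta K\,N(t)+7K\|d\|.$$
As $\delta K=\frac18$ and $1-\delta-\delta K\ge\frac34$, we get $\|y\|\le\frac16N(t)+10L\,N(\kappa t)$. Finally,
$$(|x|-s)^+\le(|\tilde x|-s)^++|p|\le|y|+|p|.$$
Since $L\ge1$, this proves (4).

**Step 4: conclusion.** Define $\Lambda$ by $\kappa^\Lambda=66L$. From $\log\kappa\ge a/3$ and $\log\gamma\le2\eta/\delta=16K\eta$ we obtain
$$\Lambda\log\gamma\le48n^2K\eta\log(66L)\le\tfrac{48}{70}<\log2.$$
The number $H=\sup_{t\ge1}t^\Lambda N(t)$ is finite, because $N(t)=0$ for large $t$. By (4),
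$$(\gamma t)^\Lambda N(\gamma t)\le2\bigl(\tfrac16H+11L\kappa^{-\Lambda}H\bigr)=\tfrac23H\qquad(t\ge1).$$
For $1\le t\le\gamma$ we have $t^\Lambda N(t)\le2\|x\|$. Hence $H\le2\|x\|$, and so $N(\kappa)\le\|x\|/33$. Consequently
$$\|x\|\le\kappa\|h\|+N(\kappa)\le\tfrac32\|h\|+\tfrac1{33}\|x\|,$$
which gives $\|x\|\le2\|h\|$. ∎

*Proof of Theorem A(i).* The positive system $\Phi(f)=f(\bar\lambda)T$ has $\Phi_k=\lambda^{-k}T$ and satisfies (2). For $x\ne0$ and $\varepsilon>0$ put
$$h=R(1+\eta,T)\bigl(|\lambda x-Tx|+\varepsilon|x|\bigr).$$
The Neumann series gives $h\ge\varepsilon|x|/(1+\eta)$, so $x\in E_h$. Inequality (3) holds by the definition of $h$. Apply Proposition 3.1 and let $\varepsilon\to0$ to obtain
$$\|x\|\le2\|R(1+\eta,T)\|\,\|(\lambda-T)x\|.$$
The adjoint $T'$ satisfies the same hypotheses, so $\lambda-T'$ is also bounded below. Hence $\lambda-T$ is invertible, with the stated bound. ∎

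## 4. Proof of Theorem A(ii)

Fix $n\ge2$ and put $c=\cos\frac{\pi}{2n}\ge2^{-1/2}$ and $\varepsilon=-\log c$. Since $\tan\theta\le2\theta$ on $[0,\pi/4]$, we have $\varepsilon\le\pi^2/(4n^2)$. For an integer $\ell\to\infty$ let
$$M=\Bigl\lceil\frac{\varepsilon\ell\,c^{-\ell}}{1-c}\Bigr\rceil,\qquad\delta=\frac{\varepsilon\ell}M,\qquad K=\frac3\delta,\qquad q=M+\ell+2.$$
Then $\delta\le(1-c)c^\ell$, and the ratio of the two sides tends to $1$. Hence $K\to\infty$, $\log K\sim\varepsilon\ell$, and $K\log K\sim3M$.

Let $V$ be the cyclic permutation matrix of order $4n$, and let $D=(V+V^{-1})/(2c)$. Let $W$ be the cyclic block shift on $(\mathbb C^{4n})^q$ whose weights, in cyclic order, are
$$\underbrace{e^{-\delta},\dots,e^{-\delta}}_{M},\quad D,\quad\underbrace{c^{-1},\dots,c^{-1}}_{\ell},\quad D.$$
Let $V$ act on each block and set $T=\frac12V(1+W)$. This matrix is nonnegative. Since $\|W\|=1/c$, we have $\|T\|\le\sqrt2$.

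Diagonalising $V$ shows that $T$ is unitarily equivalent to
$$\bigoplus_{k=0}^{4n-1}\tfrac12\lambda^k(1+W_k).$$
Here $W_k$ is the scalar cyclic shift obtained by replacing $D$ with $c^{-1}\cos\frac{k\pi}{2n}$. The product of its weights is $c^{-2}\cos^2\frac{k\pi}{2n}$, and its eigenvalues are the $q$-th roots of this number. Thus $1\in\sigma(W_1)$, so $\lambda\in\sigma(T)$. For large $\ell$,
$$r(T)\le\frac{1+c^{-2/q}}2\le1+\frac{\varepsilon+o(1)}M=1+\frac{3\varepsilon+o(1)}{K\log K}\le1+\frac8{n^2K\log K}.$$

It remains to bound the resolvent at $\lambda^n$. For $k\ne n$,
$$|2\lambda^{n-k}-1|^2\ge5-4c>c^{-2}\ge\|W_k\|^2,$$
because $5c^2-4c^3-1=(1-c)(4c^2-c-1)>0$. So the resolvents of these summands at $\lambda^n$ are bounded independently of $\ell$.

For $k=n$ the two special weights vanish. Then $W_n$ is an orthogonal sum of two nilpotent shifts, and the resolvent of this summand has norm
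$$2\|(1-W_n)^{-1}\|\le2\max\Bigl(\frac1{1-e^{-\delta}},\frac{c^{-\ell}}{1-c}\Bigr)\le\frac{2+o(1)}\delta.$$
Therefore $\|R(\lambda^n,T)\|\le K$ for large $\ell$. ∎

## 5. Proof of Theorem B

Write $m(B)=m(1,B)$. Both parts of Theorem B follow from one statement.

**Theorem 5.1.** *If $\Phi$ is a positive system with $r(\Phi_0)\le1$, then $m(\Phi_1)\le m(\Phi_n)$ for all $n\in\mathbb Z$.*

Two ideas in the proof come from Dobrick [D]: the construction of minorants from torsion operators, and the use of Vesentini's theorem. The reduction along invariant ideals is in the tradition of Lotz and Schaefer [S, Sections V.4–V.5].

### Spectral preliminaries

Let $B$ be an operator on a Banach space $X$ with $r(B)\le1$.

**(F1)** *$m(B)<\infty$ if and only if $1-B$ is Fredholm.* In that case the resolvent has at most a pole at $1$, and $m(B)=\dim\bigcup_k\ker(1-B)^k$. This follows from the analytic Fredholm theorem, since $1$ is a limit of points of the resolvent set.

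**(F2)** *If $Y$ is a closed invariant subspace, then $m(B)=m(B|_Y)+m(B_{X/Y})$.* Suppose first that $m(B)<\infty$. The resolvent leaves $Y$ invariant outside the closed unit disc, and hence on a punctured disc about $1$ by the identity theorem. So the spectral projection of $B$ induces those of $B|_Y$ and $B_{X/Y}$, and the ranks add. Conversely, if both terms on the right are finite, then $1-B$ is Fredholm by the snake lemma.

**(F3)** *A finite value of $m(B)$ is unchanged on passing to an ultrapower or to the bidual.* Indeed, $1-B$ is then the direct sum of an invertible operator and a nilpotent operator on a space of dimension $m(B)$.

**(F4)** *Let $F$ be a holomorphic map from a connected open subset of $\mathbb C$ to a unital Banach algebra, with $r(F(w))\le1$ for all $w$. Then $\sigma(F(w))\cap\mathbb T$ does not depend on $w$.* This consequence of Vesentini's theorem is [D, Proposition 2.2]; see also [Au, Theorem 3.4.11].

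### A common subquotient

**Lemma 5.2.** *Let $E$ be order complete and let $\Phi$ be a positive system with $r(\Phi_0)\le1$. Suppose that $\Phi_1x=x$ for some $x\neq0$ and that $m(\Phi_n)<\infty$. Then there are closed $\Phi_0$-invariant ideals $I\subseteq J$ such that the operators induced by the $\Phi_k$ on $J/I$ are all similar and have the eigenvalue $1$.*

*Proof.* **Step 1: a twisted system.** Put $v=|x|$. There is an invertible operator $U$ with $Uv=x$ and $|Uy|=|y|$ for all $y$ [D, Appendix A]. It is a unimodular element of the centre of $E$, which is a $C(Q)$-space with $Q$ extremally disconnected. Hence $U$ is a norm limit of finite sums $\sum_j\zeta_jP_j$, where $\zeta_j\in\mathbb T$ and the $P_j$ are disjoint band projections with sum $1$.

Define $\Psi$ linearly on trigonometric polynomials by $\Psi(z^k)=U^{-k}\Phi_kU^k$. If $U$ is replaced by $\sum_j\zeta_jP_j$, then $\Psi(f)$ becomes
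$$\sum_{i,j}P_i\,\Phi\bigl(f(\bar\zeta_i\zeta_j\,\cdot)\bigr)P_j,$$
which is positive for $f\ge0$. Passing to the limit, we see that $\Psi$ is positive. It therefore extends to a positive system, with $\Psi_0=\Phi_0$ and $\Psi_1v=v$.

Let $g(z)=e^{\operatorname{Re}z-1}$ and $S=\Psi(g)$. Then $e^{-2}\Phi_0\le S\le\Phi_0$. Since $g\ge\operatorname{Re}z$, we have $Sv\ge v$. Thus $r(S)=1$, and $1\in\sigma(S)$ by positivity.

**Step 2: $1-S$ is Fredholm.** We may assume $\dim E=\infty$. For $\tau>0$ consider
$$F(w)=\Psi\bigl(g^\tau+wz^n(1-g^\tau)\bigr).$$
Lemma 2.1(a) gives $r(F(w))\le1$ for $|w|\le1$. As $\tau\to\infty$,
$$F(1)-\Psi_n=\Psi\bigl(g^\tau(1-z^n)\bigr)\to0$$
in norm. The operator $1-\Psi_n$ is similar to $1-\Phi_n$ and is therefore Fredholm. So we can fix $\tau$ such that $1-F(w)$ is Fredholm for all $w$ near $1$.

Apply (F4) on the open unit disc, in the Calkin algebra. It shows that $1-F(0)=1-\Psi(g^\tau)$ is Fredholm. A second application, to $w\mapsto\Psi(g^w)$ on $\operatorname{Re}w>0$, shows that $1-S$ is Fredholm.

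**Step 3: the ideals.** By (F1), $1$ is a pole of the resolvent of $S$, say of order $p$. The leading Laurent coefficient $\lim_{r\downarrow1}(r-1)^pR(r,S)$ is positive and nonzero, and is unchanged by multiplication with $S$ on either side. Hence $Sh=h$ for some $h>0$. Let $J=\overline{E_h}$.

By (F2), the same reasoning applies to $S|_J$. It yields a positive functional $0\ne\psi\in J'$ with $\psi\circ S|_J=\psi$. Since $E_h$ is dense in $J$, we may normalise $\psi(h)=1$. Put
$$I=\{y\in J:\psi(|y|)=0\}.$$
The closed ideals $I$ and $J$ are invariant under $S$, and hence under $\Phi_0\le e^2S$. They are therefore invariant under all $\Phi(f)$ and $\Psi(f)$. Being ideals, they are also invariant under $U^{\pm1}$.

**Step 4: the twist is trivial on $J/I$.** For $k\ge1$ define the entire function
$$\varphi_k(w)=\psi\bigl(\Psi(g^w)^kh\bigr).$$
It is strictly positive on $[0,\infty)$, since $g^w$ then dominates a positive multiple of $g$. For $\operatorname{Re}w\ge0$, Lemma 2.1(a) gives
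$$|\varphi_k(w)|\le\varphi_k(\operatorname{Re}w)\le\varphi_k(0).$$
By the three lines theorem, $\log\varphi_k$ is convex on $[0,\infty)$. Using $Sh=h$ and $\psi\circ S|_J=\psi$, we compute
$$\varphi_k(1)=1,\qquad\varphi_k'(1)=-k\alpha,\qquad\text{where }\alpha=\psi\bigl(\Psi((1-\operatorname{Re}z)g)h\bigr)\ge0.$$
Convexity yields $e^{k\alpha}\le\varphi_k(0)=\psi(\Phi_0^kh)$ for all $k$. Since $r(\Phi_0)\le1$, this forces $\alpha=0$.

Thus the positive measure $f\mapsto\psi(\Psi(f)h)$ on $\mathbb T$ is concentrated at $1$. If $f(1)=0$ and $|y|\le h$, then
$$\psi(|\Psi(f)y|)\le\psi(\Psi(|f|)h)=0.$$
So $\Psi(f)J\subseteq I$ whenever $f(1)=0$. Taking $f=z^k-g$, we obtain $U^{-k}\Phi_kU^k=S$ on $J/I$ for every $k\in\mathbb Z$. Finally, $h+I$ is a nonzero fixed vector of $S$. ∎

*Proof of Theorem 5.1.* We may assume $m(\Phi_n)<\infty$. We use strong induction on this number, for all lattices and systems simultaneously.

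If $m(\Phi_1)=0$, there is nothing to prove. Otherwise $1$ is a boundary point of $\sigma(\Phi_1)$, and hence an approximate eigenvalue. Lift the system to the bidual of an ultrapower of $E$. This preserves $r(\Phi_0)$ and, by (F3), $m(\Phi_n)$. By (F2), it does not decrease $m(\Phi_1)$. We may therefore assume that $E$ is order complete and that $\Phi_1$ has a nonzero fixed vector.

Take $I\subseteq J$ from Lemma 5.2. By (F2),
$$m(\Phi_k)=m(\Phi_k|_I)+m\bigl((\Phi_k)_{J/I}\bigr)+m\bigl((\Phi_k)_{E/J}\bigr).$$
The middle term is independent of $k$ and is at least $1$. In particular, this case cannot occur when $m(\Phi_n)=0$. For $k=n$, each outer term is smaller than $m(\Phi_n)$. So the induction hypothesis applies to the induced systems on $I$ and $E/J$. Adding the three terms gives $m(\Phi_1)\le m(\Phi_n)$. ∎

### Proof of Theorem B(i)

Choose $j\ge1$ with $T^j,T^{j+1}\ge0$, and set
$$\Phi(f)=\tfrac12\bigl(f(\lambda^{-j})T^j+f(\lambda^{-j-1})T^{j+1}\bigr).$$
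This is a positive system with $\Phi_k=p(\lambda^{-k}T)$, where $p(z)=z^j(1+z)/2$. In particular, $r(\Phi_0)\le1$.

In the closed unit disc, $1-p$ vanishes only at $1$, and this zero is simple. So $1-\Phi_k$ is the product of $\lambda^k-T$ and an invertible operator commuting with $T$. By (F1), $m(\Phi_k)=m(\lambda^k,T)$, and Theorem 5.1 gives the inequality.

The cyclicity statements follow because, for $\lambda\in\mathbb T$, we have $\lambda\in\sigma(T)$ exactly when $m(\lambda,T)>0$, and $\lambda\in\sigma_{\rm ess}(T)$ exactly when $m(\lambda,T)=\infty$. ∎

### Proof of Theorem B(ii)

Resolvent positivity means that $R(\mu,A)$ exists and is positive for all large real $\mu$. It implies $s(A)<\infty$ and $R(\mu,A)\ge0$ for all $\mu>s(A)$ [ABHN, Proposition 3.11.2]. We may assume $s(A)=0$. Define $\Phi$ on trigonometric polynomials by
$$\Phi(z^k)=R(1+ik\beta,A).$$

Let $y\in E_+$ and $y'\in E'_+$. The function $\mu\mapsto\langle y',R(\mu,A)y\rangle$ is completely monotone on $(0,\infty)$. By Bernstein's theorem it equals $\int_{[0,\infty)}e^{-\mu t}\,d\nu(t)$ for a positive measure $\nu$. By analyticity this identity holds for $\operatorname{Re}\mu>0$. Hence every trigonometric polynomial $f\ge0$ satisfies
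$$\langle y',\Phi(f)y\rangle=\int_{[0,\infty)}e^{-t}f(e^{-i\beta t})\,d\nu(t)\ge0.$$
So $\Phi$ extends to a positive system.

The spectral mapping theorem for resolvents, together with the correspondence of spectral projections [EN, IV.1.13 and IV.1.18], gives $r(\Phi_0)\le1$ and $m(\Phi_k)=m(ik\beta,A)$. Now apply Theorem 5.1. ∎

## 6. Proof of Theorem C

**(i)** For $x\in\ker(\lambda-T)$, the sequence $T^k|x|$ is increasing. If $T$ is mean ergodic with projection $P$, then
$$\frac1k\sum_{j<k}T^j|x|\le T^k|x|\le P|x|,$$
so the sequence converges. This proves the claim about mean ergodic operators.

Now assume the convergence hypothesis and write $x_\infty=\lim_kT^k|x|$. Let $X\subseteq\ker(\lambda-T)$ have finite dimension $q\ge1$. Let $h$ be the sum of the vectors $x_\infty$ over a basis of $X$. Then $Th=h$ and $X\subseteq E_h=C(\Omega)$, and $T$ is a Markov operator on $C(\Omega)$.

For $w=\rho e^{i\theta}\in\mathbb C$ put $w^{[n]}=\rho e^{in\theta}$, and let $C=|n^2-1|$. For each $\omega\in\mathbb T$, the function
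$$\phi_\omega(w)=C|w|+\operatorname{Re}(\omega w^{[n]})$$
is convex on $\mathbb C$, because it has the form $\rho\,b(\theta)$ with $b+b''\ge0$. Jensen's inequality gives $T(\phi_\omega\circ x)\ge\phi_\omega\circ(Tx)$. As $\omega$ is arbitrary,
$$|Tx^{[n]}-\lambda^nx^{[n]}|\le C\,(T|x|-|x|)\qquad(x\in X).$$
By telescoping, the vectors $y_k=\lambda^{-nk}T^kx^{[n]}$ satisfy
$$|y_l-y_k|\le C\,(T^l|x|-T^k|x|)\qquad(l\ge k).$$
They therefore converge in $E$ to a vector $\hat x\in\ker(\lambda^n-T)$ with
$$|\hat x-x^{[n]}|\le C\,(x_\infty-|x|).\tag{7}$$

The set $I=\{f\in C(\Omega):\|T^k|f|\|_E\to0\}$ is a closed ideal of $C(\Omega)$. It thus consists of the functions vanishing on some closed set $\Omega_0$. Since $x_\infty-|x|\in I$, (7) shows that $\hat x\in C(\Omega)$ and $\hat x=x^{[n]}$ on $\Omega_0$.

Also $X\cap I=\{0\}$, because $T^k|x|\ge|x|$. So restriction to $\Omega_0$ is injective on $X$. As in the appendix of [G1], choose points $\xi_1,\dots,\xi_q\in\Omega_0$ and a basis $x_1,\dots,x_q$ of $X$ with $x_j(\xi_i)=\delta_{ij}$. Then $\hat x_j(\xi_i)=\delta_{ij}$, and hence $\dim\ker(\lambda^n-T)\ge q$.

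**(ii)** We use two results of Glück:

- On a monotonically complete Banach lattice with the Fatou property, the fixed space of a positive contraction is an order complete Banach lattice in the induced order [G3, Theorem 3.1].
- Lattice homomorphisms on order complete Banach lattices satisfy (1) [G1, Proposition 3.1].

We apply them to the analogue of the space-time harmonic functions of a Markov chain. The lattice $\ell^\infty(\mathbb Z;E)$ inherits monotone completeness and the Fatou property coordinatewise. The space
$$Y=\{(y_k)\in\ell^\infty(\mathbb Z;E):y_k=Ty_{k-1}\text{ for all }k\}$$
is the fixed space of the positive contraction $(y_k)\mapsto(Ty_{k-1})$. So it is an order complete Banach lattice.

The shift $\Sigma(y_k)=(y_{k+1})$ and its inverse are positive operators on $Y$. Hence $\Sigma$ is a lattice isomorphism and satisfies (1). For every $\mu\in\mathbb T$, the map $x\mapsto(\mu^kx)_{k\in\mathbb Z}$ is an isomorphism of $\ker(\mu-T)$ onto $\ker(\mu-\Sigma)$. Thus $T$ satisfies (1). ∎
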